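\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\PrG}{\operatorname{Pr}_G(X)}

\begin{document}

\title[Dynamical comparison and almost unperforation]{A direct route from dynamical comparison to almost unperforation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ma's theorems characterizing dynamical comparison by almost unperforation. The Hahn--Banach theorem turns a strict inequality for invariant measures into an equidecomposition of continuous functions, and an explicit formula rounds this to a subequivalence of open sets. The proof uses no states on ordered semigroups and no measure extension theorem. It applies to all compact Hausdorff spaces.
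\end{abstract}

\maketitle

\section{Introduction}

Many structure theorems for a crossed product $C(X)\rtimes_r G$ rest on the possibility of moving a small open subset of $X$, piece by piece, into a larger one. Dynamical comparison, which originates with Winter and was developed by Kerr \cite{Kerr}, asks that this be possible whenever the invariant measures allow it. Throughout, $G$ is a countable discrete group acting continuously on a compact Hausdorff space $X$, and $M_G(X)$ is the set of invariant regular Borel probability measures. We begin with the definitions from \cite{Kerr} and \cite{Ma}.

\begin{definition}\label{def:sub}
Let $\bA=(A_1,\dots,A_k)$ and $\bB=(B_1,\dots,B_l)$ be tuples of open subsets of $X$. We write $\bA\prec\bB$ if the following holds for all compact sets $K_r\subset A_r$, $1\le r\le k$. Each $K_r$ has a finite open cover, and each member $U$ of each cover can be given an element $s_U\in G$ and an index $j_U\in\{1,\dots,l\}$, so that $s_UU\subset B_{j_U}$ and the sets $s_UU\times\{j_U\}$ are pairwise disjoint. Members of different covers count as different here.
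\end{definition}

We identify an open set with a tuple of length one, and $n\bA$ denotes the concatenation of $n$ copies of $\bA$. We abbreviate $\mu(\bA)=\sum_r\mu(A_r)$ and $G\cdot\bA=\bigcup_r G\cdot A_r$.

\begin{definition}\label{def:comp}
The action has \emph{dynamical comparison} if $A\prec B$ for all open sets $A$ and $B\neq\emptyset$ such that $\mu(A)<\mu(B)$ for all $\mu\in M_G(X)$.
\end{definition}

This property holds for minimal Cantor $\mathbb{Z}$-systems by Glasner and Weiss \cite{GW}. Glasner and Liu \cite{GL} recently established it for all zero-dimensional actions of countably infinite amenable groups, while Boldrini and Prasad \cite{BP} found minimal Cantor actions of $\mathbb{F}_\infty$ without it.

To treat actions that are not minimal, Ma allows infinite measures. Let $\mathcal{A}_0$ be the algebra of sets generated by the open subsets of $X$. Let $\PrG$ consist of the invariant premeasures $\mathcal{A}_0\to[0,\infty]$ that are inner regular by compact sets and outer regular by open sets on all of $\mathcal{A}_0$.

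\begin{definition}\label{def:gen}
We say that $\bA$ is \emph{smaller in measure} than $\bB$ if $G\cdot\bA\subset G\cdot\bB$ and $\mu(\bA)<1$ for all $\mu\in\PrG$ with $\mu(\bB)=1$. The action has \emph{generalized dynamical comparison} if $A\prec B$ whenever the open set $A$ is smaller in measure than the open set $B$.
\end{definition}

R{\o}rdam \cite{R} related strict comparison in a $C^*$-algebra to almost unperforation of its Cuntz semigroup. Kerr and Schafhauser asked for a dynamical counterpart. Ma \cite{Ma} supplied one by introducing the generalized type semigroup $W(X,G)$, recalled in Section~2, and proving the following three theorems for metrizable $X$. The third is the main result of \cite{Ma}.

\begin{customthm}{A}\emph{(Corollary \ref{cor:A})}
The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $W(X,G)$ is almost unperforated.
\item $\bA\prec\bB$ for all tuples of open sets such that $\bA$ is smaller in measure than $\bB$.
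\end{enumerate}
\end{customthm}

\begin{customthm}{B}\emph{(Corollary \ref{cor:B})}
The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item For non-empty open sets $A,B$ and $n\ge1$, the relation $(n+1)A\prec nB$ implies $A\prec B$.
\item The action has generalized dynamical comparison.
\end{enumerate}
\end{customthm}

\begin{customthm}{C}\emph{(Corollary \ref{cor:C})}
If $G$ is amenable or the action is minimal, then the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item For $n\ge1$ and open sets $A,B$ with $\mu(B)>0$ for all $\mu\in M_G(X)$, the relation $(n+1)A\prec nB$ implies $A\prec B$.
\item The action has dynamical comparison.
\end{enumerate}
\end{customthm}

In each theorem the difficulty is to produce a relation of the form $(n+1)A\prec nB$ from information about measures. Ma does this in three steps. He applies the characterization of stable domination by states \cite[Proposition~2.1]{OPR}, which rests on an extension theorem of Goodearl and Handelman. He then replaces a state by a lower semicontinuous one. Finally, in the longest step, he builds a premeasure from that state \cite[Lemma~3.6]{Ma}.

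Later treatments also pass through states. Versions for groupoids appear in \cite[Theorem~4.12]{Ma2} and \cite{ABBL}, for zero-dimensional compact Hausdorff spaces in \cite{Mel}, and for actions on $C^*$-algebras in \cite{BPWZ}. The closest is the work of Kwa\'sniewski, Meyer and Prasad \cite{KMP} on general \'etale groupoids. They retain the theorem on stable domination, and they obtain measures from regular states by quoting an extension theorem of Butler for deficient topological measures.

Our proof has none of these three steps. We decompose functions instead of sets, so that the problem becomes convex and a single separation in $C_0(B)$ solves it (Lemma~\ref{lem:frac}). We then write down the open sets witnessing the subequivalence (Lemma~\ref{lem:round}). Beyond elementary topology and measure theory, we need only the Hahn--Banach and Riesz representation theorems. No result of \cite{Ma} is assumed, and $X$ need not be metrizable. The first lemma is a duality statement of a known kind, for which see Levy \cite[Section~3]{Levy}. The second lemma, and its use to bypass states, are the contribution of this paper.

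\section{The generalized type semigroup $W(X,G)$}

A \emph{cozero set} is a set $\{f>0\}$ with $f\in C(X)_+$. If $X$ is metrizable, these are all the open sets. The semigroup $W(X,G)$ of \cite{Ma} consists of the tuples of functions in $C(X)_+$, or equivalently of their cozero sets, where $\bA$ and $\bB$ are identified if $\bA\prec\bB$ and $\bB\prec\bA$. Addition is concatenation, and the order is induced by $\prec$. Thus $W(X,G)$ is \emph{almost unperforated} exactly when
\begin{equation}\label{eq:au}
(n+1)\bA\prec n\bB\quad\Longrightarrow\quad\bA\prec\bB
\end{equation}
for all $n\ge1$ and all tuples of cozero sets.

The definition requires $\prec$ to be transitive \cite[Lemma~2.2]{Ma}. We have no other use for this fact, but we recall the reason. Suppose $\bA\prec\bB\prec\bC$. Given compact sets $K_r\subset A_r$, take covers as in Definition~\ref{def:sub}, shrunk so that $s_U\overline U\subset B_{j_U}$. Apply $\bB\prec\bC$ to the compact sets $L_j=\bigcup_{j_U=j}s_U\overline U$. The sets $U\cap s_U^{-1}W$, for $W$ in the cover of $L_{j_U}$, with elements $s_Ws_U$ and indices $j_W$, witness $\bA\prec\bC$.

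The next lemma gives the easy half of all three theorems.

\begin{lemma}\label{lem:easy}
If $(n+1)\bA\prec n\bB$, then $(n+1)\mu(\bA)\le n\mu(\bB)$ for all $\mu$ in $\PrG$ or $M_G(X)$, and $\bA$ is smaller in measure than $\bB$.
\end{lemma}

\begin{proof}
Apply Definition~\ref{def:sub} with the same compact set $K_r\subset A_r$ in all $n+1$ copies of $A_r$. Then
\[
(n+1)\sum_r\mu(K_r)\le\sum_U\mu(U)=\sum_U\mu(s_UU)\le n\mu(\bB),
\]
and inner regularity gives the inequality. Taking $K_r$ to be a point shows that $A_r\subset G\cdot\bB$.
\end{proof}

We will work with Radon measures on locally compact Hausdorff spaces. These are the Borel measures that are finite on compact sets, outer regular, and inner regular on open sets. A $\sigma$-finite Radon measure is inner regular on all Borel sets \cite[Corollary~7.6]{Folland}.

\begin{lemma}\label{lem:radon}
If $\bA$ is smaller in measure than $\bB$, then $\nu(\bA)<1$ for every invariant Radon measure $\nu$ on the open set $Y=G\cdot\bB$ with $\nu(\bB)=1$.
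\end{lemma}

\begin{proof}
For $E\in\mathcal{A}_0$, put $\mu(E)=\nu(E)$ if $E\subset Y$, and $\mu(E)=\infty$ otherwise. This is an invariant premeasure. It is regular on subsets of $Y$, because $Y$ is open and $\nu$ is $\sigma$-finite. It is regular on every other set, because such a set contains a point of infinite measure. Hence $\mu\in\PrG$ and $\mu(\bB)=1$, so $\nu(\bA)=\mu(\bA)<1$.
\end{proof}

\section{Equidecomposition of functions and the proofs of the theorems}

In the next two lemmas, a discrete group $\Gamma$ acts by homeomorphisms on a locally compact Hausdorff space $Z$. Functions are real-valued, $\|\cdot\|$ is the supremum norm, and $(sf)(y)=f(s^{-1}y)$. For open $B\subset Z$ we regard $C_c(B)$ as a subspace of $C_c(Z)$. We write $\nu(f)$ for $\int f\,d\nu$.

We use the following standard results. By the Hahn--Banach theorem, a non-empty convex set that misses the open unit ball of a normed space lies in $\{\varphi\ge1\}$ for some functional $\varphi$ of norm one. By the Riesz representation theorems \cite[Theorems~7.2 and~7.17]{Folland}, the positive functionals on $C_c(Z)$ correspond bijectively to the Radon measures, and $C_0(B)^*$ is the space of finite signed Radon measures on $B$ with the total variation norm.

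Convex separation was used to equidecompose non-negative functions in \cite{Levy}. The formula for $I$ in the proof below is the classical Riesz--Kantorovich formula for an infimum of positive functionals.

\begin{lemma}\label{lem:frac}
Let $B\subset Z$ be a non-empty open set with $\Gamma\cdot B=Z$, and let $f\in C_c(Z)_+$. Suppose that $\nu(f)<1$ for every invariant Radon measure $\nu$ on $Z$ with $\nu(B)=1$. Then there are $f_1,\dots,f_m\in C_c(Z)_+$ and $s_1,\dots,s_m\in\Gamma$ such that
\[
f=\sum_i f_i,\qquad s_if_i\in C_c(B),\qquad \Big\|\sum_i s_if_i\Big\|<1.
\]
\end{lemma}

\begin{proof}
For $g\in C_c(Z)_+$, let $T(g)$ be the set of all finite sums $\sum_i s_ig_i$ such that $g=\sum_i g_i$, $s_i\in\Gamma$ and $s_ig_i\in C_c(B)_+$. Finitely many translates of $B$ cover the support of $g$, so a partition of unity shows that $T(g)\ne\emptyset$. For $s\in\Gamma$ and $t>0$ we have
\begin{equation}\label{eq:T}
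T(sg)=T(g),\qquad T(tg)=tT(g),\qquad T(g+g')=T(g)+T(g').
\end{equation}
Only the inclusion $T(g+g')\subset T(g)+T(g')$ needs an argument. Given a decomposition $g+g'=\sum_i u_i$, put $g_i=u_ig/(g+g')$, with value $0$ where $g+g'$ vanishes. This function is continuous since $0\le g_i\le g$, and also $g_i\le u_i$. Then $g=\sum_i g_i$ and $g'=\sum_i(u_i-g_i)$ are the required decompositions. By \eqref{eq:T}, the set $T(f)$ is convex.

Suppose that $T(f)$ misses the open unit ball of $C_0(B)$. Then some signed Radon measure of norm one on $B$ is at least $1$ on $T(f)$. The functions in $T(f)$ are non-negative, so the same is true of its total variation $\lambda$, which is a probability measure. Define
\[
I(g)=\inf\{\lambda(h):h\in T(g)\},\qquad g\in C_c(Z)_+.
\]
By \eqref{eq:T}, $I$ is invariant, positively homogeneous and additive. It therefore extends to an invariant positive functional on $C_c(Z)$, that is, an invariant Radon measure $\nu$, and $\nu(f)\ge1$.

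If $g\in C_c(B)_+$, then $g\in T(g)$ and so $\nu(g)\le\lambda(g)$. Hence $\nu(B)\le1$. Also $\nu(B)>0$, since finitely many translates of $B$ cover the support of $f$. The measure $\nu/\nu(B)$ now contradicts the hypothesis.
\end{proof}

We next pass from functions to sets. Over a point $x$, lay intervals of lengths $(n+1)f_i(x)$ end to end, so that each label $p\in\{1,\dots,n+1\}$ falls in one of them. Carry the $i$th interval to $s_ix$, and lay the arriving intervals end to end there, with some padding. Each label then occupies its own unit interval. A grid of mesh less than one meets this interval, and the grid point tells us which copy of the target to use. Rounding by partial sums and a grid is the device behind systematic sampling \cite{Madow}. The padding and the finer mesh are what make it work with open sets in any dimension.

\begin{lemma}\label{lem:round}
Let $f_1,\dots,f_m\in C_c(Z)_+$ and $s_1,\dots,s_m\in\Gamma$. Put $f=\sum_i f_i$ and $h=\sum_i s_if_i$, and let $t>\|h\|$. For all large $n$ there are open sets $U_{p,i,c}$, indexed by $1\le p\le n+1$, $1\le i\le m$ and $1\le c\le n$, such that
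\begin{enumerate}[label=(\alph*)]
\item for each $p$, the sets $U_{p,i,c}$ cover $\{f>t\}$;
\item for each $c$, the sets $s_iU_{p,i,c}$ are pairwise disjoint subsets of $\{h>0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
After scaling, $t=1$. Fix $\theta$ with $\|h\|<\theta<1$, and take any $n$ with $(n+1)\|h\|+2m\le n\theta$. For $0\le i\le m$ define continuous functions
\[
a_i=(n+1)\sum_{q\le i}f_q,\qquad b_i=(n+1)\sum_{q\le i}s_qf_q+2i.
\]
Then $0=b_0<b_1<\dots<b_m\le n\theta$, and
\begin{equation}\label{eq:length}
b_i(s_ix)-b_{i-1}(s_ix)=a_i(x)-a_{i-1}(x)+2.
\end{equation}
Put
\begin{align*}
U_{p,i}&=\{x: f_i(x)>0,\ \ a_{i-1}(x)<p<a_i(x)+1\},\\
J_{p,i}(x)&=b_{i-1}(s_ix)+p-a_{i-1}(x)+(0,1),\\
U_{p,i,c}&=\{x\in U_{p,i}: c\theta\in J_{p,i}(x)\}.
\end{align*}
Here $J_{p,i}(x)$ is an open interval of length one whose endpoints depend continuously on $x$, so $U_{p,i,c}$ is open. For $x\in U_{p,i}$, equation \eqref{eq:length} gives
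\begin{equation}\label{eq:inside}
J_{p,i}(x)\subset\big(b_{i-1}(s_ix),\,b_i(s_ix)\big)\subset(0,n\theta).
\end{equation}

For (a), fix $p$ and let $f(x)>1$. As $a_0(x)=0<p<a_m(x)$, there is an $i$ with $a_{i-1}(x)<p\le a_i(x)$. Then $f_i(x)>0$, so $x\in U_{p,i}$. The interval $J_{p,i}(x)$ is longer than $\theta$ and lies in $(0,n\theta)$. It therefore contains $c\theta$ for some $c\in\{1,\dots,n\}$, and $x\in U_{p,i,c}$.

For (b), note first that $h(s_ix)\ge f_i(x)>0$ on $U_{p,i}$. Suppose that $y=s_ix=s_{i'}x'$ with $x\in U_{p,i,c}$ and $x'\in U_{p',i',c}$. By \eqref{eq:inside}, the point $c\theta$ lies in both $(b_{i-1}(y),b_i(y))$ and $(b_{i'-1}(y),b_{i'}(y))$. Hence $i=i'$ and $x=x'$. Now $J_{p,i}(x)$ and $J_{p',i}(x)$ are intersecting open unit intervals that differ by the integer $p-p'$, so $p=p'$.
\end{proof}

We return to the action of $G$ on $X$. Tuples are handled by the usual device of stacking their entries in $X\times\mathbb{Z}$.

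\begin{theorem}\label{thm:key}
Let $\bA=(A_1,\dots,A_k)$ and $\bB=(B_1,\dots,B_l)$ be tuples of open sets, with every $A_r$ contained in $Y=G\cdot\bB$. Suppose that $\nu(\bA)<1$ for every invariant Radon measure $\nu$ on $Y$ with $\nu(\bB)=1$. Then, given compact sets $K_r\subset A_r$, there are cozero sets $O_r\supset K_r$ and $V_j\subset B_j$ such that
\[
(n+1)(O_1,\dots,O_k)\prec n(V_1,\dots,V_l)
\]
for all large $n$.
\end{theorem}

\begin{proof}
We may assume that $Y\ne\emptyset$. Let $\Gamma=G\times\mathbb{Z}$ act on $Z=Y\times\mathbb{Z}$ coordinatewise, and put
\[
A=\bigsqcup_r A_r\times\{r\},\qquad B=\bigsqcup_j B_j\times\{j\}.
\]
Then $\Gamma\cdot B=Z$. Choose $f\in C_c(A)$ with $0\le f\le1$ and $f=1$ on each $K_r\times\{r\}$. An invariant Radon measure $\nu$ on $Z$ restricts to the same $G$-invariant Radon measure on every level $Y\times\{r\}$. So if $\nu(B)=1$, the hypothesis gives $\nu(f)\le\nu(A)<1$.

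Lemma~\ref{lem:frac} provides $f_i$ and $s_i=(g_i,z_i)\in\Gamma$ with $f=\sum_i f_i$, such that $h=\sum_i s_if_i$ lies in $C_c(B)$ and $\|h\|<1$. Fix $t$ with $\|h\|<t<1$ and set
\[
O_r=\{x\in Y:f(x,r)>t\},\qquad V_j=\{x\in Y:h(x,j)>0\}.
\]
These are cozero sets of $X$, since $C_c(Y)\subset C(X)$. They satisfy $K_r\subset O_r$ and $V_j\subset B_j$.

For large $n$, take the sets of Lemma~\ref{lem:round}. By (a), the $p$th copy of $O_r$ is covered by the non-empty slices $\{x:(x,r)\in U_{p,i,c}\}$. Move such a slice by $g_i$ into the $c$th copy of $V_{r+z_i}$. By (b) this is possible, and slices sent to the same copy of the same $V_j$ have disjoint images.
\end{proof}

The three theorems now follow.

\begin{corollary}\label{cor:A}
$W(X,G)$ is almost unperforated if and only if $\bA\prec\bB$ whenever $\bA$ is smaller in measure than $\bB$.
\end{corollary}

\begin{proof}
The second condition implies \eqref{eq:au} by Lemma~\ref{lem:easy}. Conversely, assume \eqref{eq:au}, let $\bA$ be smaller in measure than $\bB$, and let $K_r\subset A_r$ be compact. By Lemma~\ref{lem:radon}, Theorem~\ref{thm:key} applies. It gives tuples $\bO$ and $\bV$ of cozero sets with $(n+1)\bO\prec n\bV$, and so $\bO\prec\bV$. Since $K_r\subset O_r$ and $V_j\subset B_j$, this yields the covers of the sets $K_r$ required for $\bA\prec\bB$.
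\end{proof}

\begin{corollary}\label{cor:B}
The action has generalized dynamical comparison if and only if $(n+1)A\prec nB$ implies $A\prec B$ for all $n\ge1$ and all non-empty open sets $A,B$.
\end{corollary}

\begin{proof}
Generalized comparison gives the implication by Lemma~\ref{lem:easy}. Conversely, assume the implication, let $A$ be smaller in measure than $B$, and let $K\subset A$ be compact and non-empty. Then $B\neq\emptyset$. Lemma~\ref{lem:radon} and Theorem~\ref{thm:key} give an open set $O\supset K$ and an $n$ with $(n+1)O\prec nB$. Hence $O\prec B$. As $K$ was arbitrary, $A\prec B$.
\end{proof}

\begin{corollary}\label{cor:C}
Suppose that $G$ is amenable or the action is minimal. Then the action has dynamical comparison if and only if $(n+1)A\prec nB$ implies $A\prec B$ for all $n\ge1$ and all open sets $A,B$ with $\mu(B)>0$ for every $\mu\in M_G(X)$.
\end{corollary}

\begin{proof}
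Assume comparison, and let $A,B$ be as in the statement with $(n+1)A\prec nB$. If $B$ is empty, then so is $A$. Otherwise Lemma~\ref{lem:easy} gives $\mu(A)\le\frac{n}{n+1}\mu(B)<\mu(B)$ for all $\mu\in M_G(X)$. In both cases $A\prec B$.

Conversely, assume the implication. Let $A$ and $B\ne\emptyset$ be open sets with $\mu(A)<\mu(B)$ for all $\mu\in M_G(X)$. In particular $\mu(B)>0$ for all such $\mu$. We have $G\cdot B=X$. This is clear if the action is minimal. If $G$ is amenable and $X\setminus G\cdot B$ were non-empty, this closed invariant set would support some $\mu\in M_G(X)$, and then $\mu(B)=0$.

An invariant Radon measure $\nu$ on $X$ with $\nu(B)=1$ is a positive multiple of a member of $M_G(X)$, so $\nu(A)<1$. Given a compact set $K\subset A$, Theorem~\ref{thm:key} therefore provides an open set $O\supset K$ and an $n$ with $(n+1)O\prec nB$. Hence $O\prec B$. As $K$ was arbitrary, $A\prec B$.
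\end{proof}

\end{document}
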